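\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}

\title[Mertens function and the reciprocal of zeta]{The Mertens function and the reciprocal of the Riemann zeta function up to the edge of a zero-free half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $\zeta(s)\neq0$ for $\Re s>\theta$, as is now known for $\theta=0.874957\ldots$. We prove a single bound for $1/\zeta(s)$ that is valid throughout $\theta<\Re s\le1$. For the known value of $\theta$ and large $t$, we obtain
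\[
|\zeta(\sigma+it)|^{-1}\le \frac{6e^{\gamma_0}}{\pi^2(1-\theta)}\,(\log\log t-2.77)
\]
in the classical, Littlewood, and Korobov--Vinogradov regions, and we show that
\[
M(x)\ll x^{\theta}\exp\big((\log x)^{1/19}\big).
\]
For every $\theta>1/2$, the last bound holds with $1/3$ in place of $1/19$. On the Riemann Hypothesis, we lower the leading constant in the Carneiro--Chandee bound for $\log|\zeta(\sigma+it)|$ at every $1/2<\sigma<1$.
\end{abstract}

\maketitle

\section{Introduction}

Write $s=\sigma+it$, and call a number $\theta\in[\frac12,1)$ \emph{admissible} if $\zeta(s)\ne0$ whenever $\sigma>\theta$. The Riemann Hypothesis (RH) says that $1/2$ is admissible. Until recently no admissible number was known. Unconditional estimates for $1/\zeta(s)$, and hence for the Mertens function
\[
M(x)=\sum_{n\le x}\mu(n),
\]
therefore had to be drawn from regions that shrink towards the line $\sigma=1$.

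Lee and Leong \cite[Thm.~1.1]{LL} treated the classical, Littlewood, and Korobov--Vinogradov regions
\begin{equation}\label{regions}
\sigma\ge1-\frac1{5.56\log t},\quad
\sigma\ge1-\frac{\log\log t}{21.24\log t},\quad
\sigma\ge1-\frac{1}{53.99(\log t)^{2/3}(\log\log t)^{1/3}} .
\end{equation}
For $t\ge\mathcal H:=3\,000\,175\,332\,800$, they bounded $|\zeta(s)|^{-1}$ in these regions by
\[
1\,237(\log t)^{11/12},\qquad 1\,980\frac{(\log t)^{11/12}}{(\log\log t)^{3/4}},\qquad 6\,368(\log t)^{2/3}(\log\log t)^{1/4},
\]
respectively. They deduced explicit estimates for $M(x)$, of which the asymptotically strongest has the shape $x(\log x)\exp(-\eta(\log x)^{3/5}(\log\log x)^{-1/5})$.

OpenAI \cite{OpenAI} has since proved that $7/8$ is admissible, and Liu \cite{Liu} has lowered this to
\begin{equation}\label{Liu}
\theta=0.874957019\ldots;
\end{equation}
see Xu and Sang \cite{XS} for a further refinement. For any admissible $\theta$, the classical arguments of Littlewood (see \cite{Littlewood} and \cite[Ch.~14]{Titchmarsh}) give
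\begin{equation}\label{classical}
\frac1{|\zeta(1+it)|}\le\Big(\frac{6e^{\gamma_0}}{\pi^2(1-\theta)}+o(1)\Big)\log\log t
\qquad\text{and}\qquad M(x)\ll x^{\theta+\varepsilon},
\end{equation}
where $\gamma_0$ is Euler's constant. These already supersede the orders of magnitude in \cite{LL}, so they are the bounds that we set out to improve.

The following special case of our results shows their shape. The full statements are in Section \ref{sec:results}. For $\theta>1/2$, put
\[
c_\theta=\frac{13(1-\theta)}{42(2\theta-1)} .
\]

\begin{theorem}\label{thm:headline}
Let $\theta\ge4/5$ be admissible, fix $c>c_\theta$, and let $t$ be sufficiently large. Put $X=(2c\log t)^{1/(1-\theta)}$ and $q=X^{\theta-\sigma}$. First, for all $\theta<\sigma\le1$,
\begin{equation}\label{hl1}
\left|\frac1{\zeta(\sigma+it)}\right|\le\left(\frac{e^{-2q}}{1-q}\right)^{\frac{c\log t}{\log(2c\log t)}}\prod_{p\le X}\Big(1+\frac1{p^{\sigma}}\Big).
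\end{equation}
Second, in each of the regions \eqref{regions},
\begin{equation}\label{hl2}
\left|\frac1{\zeta(\sigma+it)}\right|\le\frac{6e^{\gamma_0}}{\pi^2(1-\theta)}\Big(\log\log t+\log(2c)-\frac12\Big).
\end{equation}
Third, for $x\ge2$,
\begin{equation}\label{hl3}
M(x)\ll x^\theta\exp\big((\log x)^{c}\big).
\end{equation}
\end{theorem}

With $\theta$ as in \eqref{Liu} we may take $c=0.05162<1/19$, and then $\log(2c)-\frac12<-2.77$. The preprints \cite{OpenAI,Liu} are used only to supply an admissible $\theta$, so the theorem applies equally to later improvements of \eqref{Liu}.

\begin{remark}
On RH, Maier and Montgomery \cite{MM} proved \eqref{hl3} with $\theta=1/2$ and the exponent $39/61$ in place of $c$. Soundararajan \cite{Sound} reached the exponent $1/2+\varepsilon$; see \cite{BdR,BF} for refinements. When $\theta>1/2$, the bound we know from the literature is the one in \eqref{classical}; see Pintz \cite{Pintz} for recent work. Carrying Soundararajan's argument over directly gives the exponent $1-\theta+\varepsilon$, which is about $1/8$ for \eqref{Liu}.
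\end{remark}

\begin{remark}
On RH, the secondary term on the line $\sigma=1$ was studied by Lamzouri, Li, and Soundararajan \cite{LLS}, by Chirre and Molero Ravines \cite{CM}, and by Dong, Yang, Zhao, and Zhou. The last authors \cite[Thm.~1.18]{DYZZ} obtained the bound $\frac{12e^{\gamma_0}}{\pi^2}(\log\log t-\frac12+o(1))$. Its direct analogue for \eqref{Liu} has the constant $-1.88\ldots$, where \eqref{hl2} has $-2.77$.
\end{remark}

\begin{remark}
The order $\log\log t$ is best possible \cite[Thm.~8.9]{Titchmarsh}. We do not lower the factor $1/(1-\theta)$ in \eqref{hl2}, which is conjecturally removable, nor the admissible value \eqref{Liu}. We have not computed the threshold for $t$ in Theorem \ref{thm:headline} or the implied constant in \eqref{hl3}. Theorem \ref{thm:explicit} is a weaker but fully explicit companion to \eqref{hl1} and \eqref{hl2}.
\end{remark}

\section{Results}\label{sec:results}

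From now on $\theta$ is a fixed admissible number and $d=1-\theta$. Implied constants may depend on $\theta$ and on other fixed parameters. The proof of \cite[Thm.~14.2]{Titchmarsh}, with $\theta$ in place of $1/2$, and Cauchy's estimate show that for fixed $\eta>0$,
\begin{equation}\label{Lw}
\log\zeta(s)=o(\log|t|)\quad\text{and}\quad\frac{\zeta'}{\zeta}(s)=o(\log|t|)\qquad(\sigma\ge\theta+\eta,\ |t|\to\infty).
\end{equation}
Let $\mu_\zeta(\sigma)$ be the infimum of the numbers $A$ with $\zeta(\sigma+it)\ll|t|^A$. By \eqref{Lw} and continuity, $\mu_\zeta(\theta)=0$. Our results depend on the slope of $\mu_\zeta$ just to the left of $\theta$, namely
\[
\kappa=\inf_{\sigma_0<\theta}\frac{\mu_\zeta(\sigma_0)}{\theta-\sigma_0}.
\]
The functional equation gives $\mu_\zeta(\sigma)=\mu_\zeta(1-\sigma)+\frac12-\sigma$, so $\kappa=1$ when $\theta=1/2$. When $\theta>1/2$ we may take $\sigma_0=1-\theta$, or we may take $\sigma_0=1/2$ and use Bourgain's bound $\mu_\zeta(\frac12)\le\frac{13}{84}$ from \cite{Bourgain}. Thus
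\begin{equation}\label{kappa}
\kappa\le\tfrac12\qquad\text{and}\qquad \kappa d\le c_\theta\qquad(\theta>\tfrac12).
\end{equation}

\subsection{Objective 1}
Our first aim is one bound for $1/\zeta(s)$ that covers the whole zero-free part of the critical strip.

\begin{theorem}\label{thm:obj1}
Fix $b>\kappa$, and put $X=(2bd\log t)^{1/d}$ and $q=X^{\theta-\sigma}$. If $t\ge t_0(\theta,b)$ and $\theta<\sigma\le1$, then
\begin{equation}\label{main}
\log\frac1{|\zeta(\sigma+it)|}\le\sum_{p\le X}\log\Big(1+\frac1{p^\sigma}\Big)+\frac{b\log t}{\log X}\Big(\log\frac1{1-q}-2q\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Fix $b>\kappa$. If $\sigma\ge1-o((\log\log t)^{-2})$ and $t$ is large, then
\begin{equation}\label{cor1}
\frac1{|\zeta(\sigma+it)|}\le\frac{6e^{\gamma_0}}{\pi^2d}\Big(\log\log t+\log(2bd)-\frac12\Big).
\end{equation}
If $\sigma\in(\theta,1)$ is fixed, $\lambda=(1-\sigma)/d$, and $t$ is large, then
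\begin{equation}\label{cor2}
|\log\zeta(\sigma+it)|\le\Big(\frac1\lambda-\frac12\Big)\frac{(2bd\log t)^{\lambda}}{\log\log t}.
\end{equation}
\end{corollary}

\begin{remark}
On RH, \eqref{cor2} reads
\[
|\log\zeta(\sigma+it)|\le\Big(\frac{\sigma}{2(1-\sigma)}+o(1)\Big)\frac{(\log t)^{2-2\sigma}}{\log\log t}\qquad(\tfrac12<\sigma<1).
\]
The extremal functions of Carneiro and Chandee \cite{CC} lead to the constant $\frac12\big(1+\frac{2\sigma-1}{\sigma(1-\sigma)}\big)$ for $\pm\log|\zeta|$. Ours is smaller by $1-\frac1{2\sigma}$, and it bounds the argument as well.
\end{remark}

\begin{theorem}\label{thm:explicit}
Let $t\ge\mathcal H$. If $7/8<\sigma\le2$, then
\begin{equation}\label{expl}
\log\frac1{|\zeta(\sigma+it)|}\le\sum_{2\le n\le(\log t)^8}\frac{\Lambda(n)}{n^\sigma\log n}+\frac{3\log t}{4\log\log t}\log\frac1{1-(\log t)^{7-8\sigma}}.
\end{equation}
Moreover, if
\begin{equation}\label{expl2}
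\sigma\ge1-\frac1{47\log\log t},\qquad\text{then}\qquad\frac1{|\zeta(\sigma+it)|}\le24\log\log t.
\end{equation}
\end{theorem}

For $t\ge\mathcal H$, the region in \eqref{expl2} contains all three regions \eqref{regions}, and the bound is smaller than each of the three bounds of Lee and Leong.

\subsection{Objective 2}
Our second aim is to replace the factor $x^\varepsilon$ in \eqref{classical} by as small a function as we can.

\begin{theorem}\label{thm:obj2}
The estimate
\begin{equation}\label{Mbound}
M(x)\ll x^\theta\exp\big((\log x)^\alpha\big)\qquad(x\ge2)
\end{equation}
holds for every $\alpha>\kappa d/(\kappa d+\theta)$. If $\theta\ge4/5$, it also holds for every $\alpha>c_\theta$.
\end{theorem}

Theorem \ref{thm:headline} follows from Theorem \ref{thm:obj1} and Corollary \ref{cor} with $b=c/d$, together with \eqref{kappa} and Theorem \ref{thm:obj2}.

For $\theta=1/2$ we recover Soundararajan's exponent. For $\theta>1/2$, \eqref{kappa} allows any $\alpha>(1-\theta)/(1+\theta)$. In particular, if RH is false and $\Theta$ is the supremum of the real parts of the zeros, then
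\[
M(x)\ll x^\Theta\exp\big((\log x)^{1/3}\big).
\]

One would like \eqref{Mbound} for every $\alpha>0$. When $\theta>1/2$, Theorem \ref{thm:obj2} gives this on the Lindel\"of Hypothesis, because then $\kappa=0$. We cannot prove it unconditionally, and the next result identifies an obstacle.

\begin{proposition}\label{prop:converse}
If \eqref{Mbound} holds with $0<\alpha<1$, then any zero $\theta+i\gamma$ has multiplicity at most
\[
\Big(\frac{\alpha}{1-\alpha}+o(1)\Big)\frac{\log\gamma}{\log\log\gamma}\qquad(\gamma\to\infty).
\]
\end{proposition}

Letting $\sigma\downarrow\theta$ in \eqref{main} gives the same multiplicity bound with the constant $c_\theta$, when $\theta>1/2$. An exponent $\alpha<c_\theta/(1+c_\theta)$ would improve that constant. For \eqref{Liu} this threshold is $0.0490\ldots$, while we reach $0.0516\ldots$.

\subsection{Structure of the paper}
Section \ref{sec:ld} bounds $\Re\zeta'/\zeta$ from below in terms of $\kappa$, uniformly up to the line $\sigma=\theta$, and converts this into two estimates involving sums over primes. Section \ref{sec:recip} integrates them and completes Objective 1. Section \ref{sec:M} combines the first of them with large value estimates and completes Objective 2.

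\section{Parametrised bounds for the logarithmic derivative}\label{sec:ld}

Let $0<b_1\le2$ and $C\in\mathbb R$. We call $Q(y)=\frac{b_1}2\log(|y|+3)+C$ a \emph{barrier} if
\begin{equation}\label{barrier}
\Re\frac{\zeta'}{\zeta}(\sigma_1+iy)\ge-Q(y)\qquad\text{for all } y\in\mathbb R \text{ and }\theta<\sigma_1\le\theta+\tfrac d2.
\end{equation}
Hadamard's factorisation gives a barrier with $b_1=1$. We begin by lowering $b_1$ to any number above $\kappa$. The principle that the growth of $\zeta$ limits the local number of zeros off the critical line goes back to Backlund; see \cite[\S13.5]{Titchmarsh}.

\subsection{Auxiliary results}

\begin{lemma}[{Ford \cite[Lem.~2.2]{Ford}}]\label{lem:Ford}
Suppose that $s_1$ is neither a zero nor the pole of $\zeta$. For almost all $\eta>0$,
\begin{align*}
-\Re\frac{\zeta'}{\zeta}(s_1)={}&\frac\pi{2\eta}\sum_{|\Re(\varrho-s_1)|\le\eta}m_\varrho\Re\cot\frac{\pi(\varrho-s_1)}{2\eta}\\
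&+\frac1{4\eta}\int_{-\infty}^\infty\frac{\log|\zeta(s_1-\eta+\frac{2\eta iu}\pi)|-\log|\zeta(s_1+\eta+\frac{2\eta iu}\pi)|}{\cosh^2u}\,du.
\end{align*}
Here $\varrho$ runs over the zeros, with $m_\varrho$ the multiplicity, and over the pole, with $m_1=-1$.
\end{lemma}

\begin{lemma}\label{lem:barrier}
For every $b_1\in(\kappa,2]$, there is a constant $C$ for which \eqref{barrier} holds.
\end{lemma}

\begin{proof}
Choose $\sigma_0<\theta$ and $0<\varepsilon<\theta-\sigma_0$ such that $\mu_\zeta(\sigma_0)+2\varepsilon\le b_1(\theta-\sigma_0-\varepsilon)$. Apply Lemma \ref{lem:Ford} at $s_1=\sigma_1+iy$, with an $\eta$ satisfying $\sigma_0\le\sigma_1-\eta\le\sigma_0+\varepsilon$. Then $\theta-\sigma_0-\varepsilon\le\eta\le1-\sigma_0$.

For $|\Re z|\le\pi/2$ we have $(\Re z)(\Re\cot z)\ge0$. Every zero lies to the left of $s_1$ and the pole lies to the right, so the sum over $\varrho$ is at most $0$.

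On the left line, at height $v$, we have $\log|\zeta|\le(\mu_\zeta(\sigma_0)+\varepsilon)\log(|v|+3)+O(1)$. On the right line, \eqref{Lw} gives $-\log|\zeta|\le\varepsilon\log(|v|+3)+O(1)$. Both bounds are uniform in $\sigma_1$. Since $\int\cosh^{-2}u\,du=2$, it follows that
\[
-\Re\frac{\zeta'}{\zeta}(s_1)\le\frac{\mu_\zeta(\sigma_0)+2\varepsilon}{2\eta}\log(|y|+3)+O(1)\le\frac{b_1}2\log(|y|+3)+O(1).\qedhere
\]
\end{proof}

In the next two proofs we fix $\sigma_1$ as in \eqref{barrier} and write
\[
g(z)=\frac{\zeta'}{\zeta}(\sigma_1+it+z).
\]
In $\Re z\ge0$, the only singularity of $g$ is a simple pole at $z_1=1-\sigma_1-it$, with residue $-1$. By \eqref{Lw}, $g$ grows at most logarithmically, which justifies the contour shifts below. Each proof ends by letting $\sigma_1\downarrow\theta$ with $t$ fixed.

\subsection{A bound near the edge}
The first estimate uses the band-limited majorant of the Poisson kernel, as in the work on RH of Carneiro and Chandee \cite{CC} and of Carneiro, Chirre, and Milinovich \cite{CCM}.

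\begin{proposition}\label{prop:edge}
Let $Q$ be a barrier, $t\ge24$, $1\le L\le\log t$, and $w>0$. Then
\[
(\cosh wL-1)\Re\frac{\zeta'}{\zeta}(\theta+w+it)\le Q(t)(1-e^{-wL})+\frac{3w}t-\Re\sum_{n\le e^L}\frac{\Lambda(n)}{n^{\theta+it}}\sinh\big(w(L-\log n)\big).
\]
\end{proposition}

\begin{proof}
Let $R(z)=w/(w^2-z^2)$ and $I(v)=\frac1{2\pi i}\int_{(0)}g(z)R(z)e^{vz}\,dz$. For $v\le0$, moving the contour to the far right gives
\[
I(v)=\tfrac12g(w)e^{vw}+R(z_1)e^{vz_1}.
\]
For $v=L$ we stop at $\Re z=w+1$ and expand $g$ as a Dirichlet series. On that line, $\frac1{2\pi i}\int R(z)e^{uz}dz$ equals $-\sinh wu$ for $u\ge0$ and vanishes for $u<0$. So $I(L)$ is given by the same formula, with the additional term
\[
S=\sum_{n\le e^L}\Lambda(n)n^{-\sigma_1-it}\sinh\big(w(L-\log n)\big).
\]
Forming $2I(0)-I(L)-I(-L)$, we find
\begin{equation}\label{poisson}
\frac1\pi\int_{-\infty}^\infty g(iy)\frac{w(1-\cos Ly)}{w^2+y^2}\,dy=-g(w)(\cosh wL-1)-2R(z_1)(\cosh z_1L-1)-S.
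\end{equation}
The term involving $z_1$ has modulus at most $w(\sqrt t+3)/t^2\le w/t$.

The kernel on the left is even and non-negative, with total mass $1-e^{-wL}$. By concavity of the logarithm,
\[
\tfrac12\big(Q(t+y)+Q(t-y)\big)\le Q(\max\{t,|y|\})\le Q(t)+\log^+(|y|/t).
\]
Hence, by \eqref{barrier}, the real part of the left side of \eqref{poisson} is at least
\[
-Q(t)(1-e^{-wL})-\frac{4w}\pi\int_t^\infty\frac{\log(y/t)}{y^2}\,dy\ge-Q(t)(1-e^{-wL})-\frac{2w}t.
\]
Rearrange and let $\sigma_1\downarrow\theta$.
\end{proof}

\subsection{A bound away from the edge}
For $w>0$, let $\Psi_w$ be the distribution function of a sum of three independent exponential random variables with rates $2w$, $d+w$, and $d+w$. Thus $0\le\Psi_w\le1$, $\Psi_w(v)=0$ for $v\le0$, and
\[
\phi_w(\xi):=\int_0^\infty e^{-\xi v}\,d\Psi_w(v)=\frac{2w(d+w)^2}{(2w+\xi)(d+w+\xi)^2}.
\]
This weight is modelled on the estimate of Dong, Yang, Zhao, and Zhou \cite[Thm.~1.18 and \S15]{DYZZ}, whose constants it reproduces when $\theta=1/2$ and $\sigma\ge1$.

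\begin{proposition}\label{prop:interior}
Fix $b_1\in(\kappa,2]$ and $0<\delta_0\le d/4$. Let $X\to\infty$ with $X\le t$. Uniformly for $\delta_0\le w\le2$,
\[
\bigg|\frac{\zeta'}{\zeta}(\theta+w+it)+\sum_{n\le X}\frac{\Lambda(n)}{n^{\theta+w+it}}\Psi_w\Big(\log\frac Xn\Big)\bigg|\le\Big(\frac{b_1(d+w)}d+o(1)\Big)\frac{\log t}{X^w}.
\]
\end{proposition}

\begin{proof}
Put
\[
R(z)=\frac{2w(d+w)^2}{(w^2-z^2)(d+z)^2},\qquad R^*(z)=\frac{2w(d+w)^2}{(w^2-z^2)(d^2-z^2)}.
\]
Then $R(w+\xi)=-\phi_w(\xi)/\xi$ and $|R(iy)|=R^*(iy)$, and
\begin{equation}\label{mass}
\frac1\pi\int_{-\infty}^\infty R^*(iy)\,dy=\frac{2(d+w)}d.
\end{equation}
We estimate
\[
J=\frac1\pi\int_{-\infty}^\infty\big(\Re g(iy)\big)R(iy)X^{iy}\,dy
\]
in two ways. All error terms will be uniform in $\sigma_1$.

First write $2\Re g=g+\bar g$. In the part containing $g$, move the contour to $\Re z=3$ and expand the Dirichlet series. The pole at $w$ contributes $g(w)X^w$, and the pole at $z_1$ contributes $O(1)$. The part containing $\bar g$ is the conjugate of $\frac1{2\pi i}\int_{(0)}g(z)R(-z)X^{-z}dz$. Moving this contour to $\Re z=\delta_0/2$ crosses no pole, and shows that the integral is $O(X^{-\delta_0/2}\log t)$. Therefore
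\begin{equation}\label{J1}
J=X^w\bigg(g(w)+\sum_{n\le X}\frac{\Lambda(n)}{n^{\sigma_1+w+it}}\Psi_w\Big(\log\frac Xn\Big)\bigg)+o(\log t).
\end{equation}

Next let $Q$ be the barrier from Lemma \ref{lem:barrier}. Since $\Re g(iy)+Q(t+y)\ge0$, we have
\[
|J|\le\frac1\pi\int\big(\Re g(iy)+Q(t+y)\big)R^*(iy)\,dy+\frac1\pi\bigg|\int Q(t+y)R(iy)X^{iy}\,dy\bigg|.
\]
Moving to $\Re z=\delta_0/2$ and using \eqref{Lw} gives $\int g(iy)R^*(iy)\,dy=o(\log t)$. Moving to $\Re z=-\delta_0/2$ gives $\int R(iy)X^{iy}\,dy=o(1)$. Finally, $Q(t+y)=\frac{b_1}2\log t+O(\log(2+|y|))$. It now follows from \eqref{mass} that
\[
|J|\le\Big(\frac{b_1(d+w)}d+o(1)\Big)\log t.
\]
Compare this with \eqref{J1} and let $\sigma_1\downarrow\theta$.
\end{proof}

\section{Bounds for the reciprocal of the Riemann zeta function}\label{sec:recip}

In this section we write $\ell=\log t$, $\delta=\sigma-\theta$, $X=e^L$, $q=X^{-\delta}$, and $E=\log\frac1{1-q}$. We have
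\begin{equation}\label{int1}
\int_\delta^\infty\frac{1-e^{-wL}}{\cosh wL-1}\,dw=\int_\delta^\infty\frac{2\,dw}{e^{wL}-1}=\frac{2E}L.
\end{equation}
Also $w/(1-e^{-wL})\le w+1/L$, and $\int_\delta^\infty\frac{w-\delta}{e^{wL}-1}dw=L^{-2}\sum_{j\ge1}q^j/j^2\le E/L^2$. Hence
\begin{equation}\label{int2}
\int_\delta^\infty\frac{w\,dw}{\cosh wL-1}\le\Big(\delta+\frac2L\Big)\frac{2E}L.
\end{equation}

\begin{lemma}\label{lem:int}
Let $Q$ be a barrier, $t\ge24$, $1\le L\le\log t$, and $0<\delta\le2$. Then
\begin{equation}\label{integrated}
\log\frac1{|\zeta(\theta+\delta+it)|}\le(2Q(t)+1)\frac EL-\Re\sum_{2\le n\le X}\frac{\Lambda(n)\omega(\log n)}{n^{\theta+it}},
\end{equation}
where, for $0<u\le L$,
\begin{equation}\label{omega}
0\le\omega(u):=\int_\delta^\infty\frac{\sinh(w(L-u))}{\cosh wL-1}\,dw\le\frac{e^{-\delta u}}u+\frac{2E}L\Big(1-\frac uL\Big).
\end{equation}
\end{lemma}

\begin{proof}
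The left side of \eqref{integrated} equals $\int_\delta^\infty\Re\frac{\zeta'}\zeta(\theta+w+it)\,dw$. Insert Proposition \ref{prop:edge} and use \eqref{int1} and \eqref{int2}. The term $3w/t$ contributes at most $24E/(tL)\le E/L$.

For \eqref{omega}, put $h(u)=\frac{\sinh(w(L-u))}{\cosh wL-1}-e^{-wu}$. Then $h''=w^2h$, $h(0)=2/(e^{wL}-1)$, and $h(L)<0$. The function $h(u)-h(0)(1-u/L)$ is non-positive at $0$ and at $L$. It has no positive interior maximum, since $h''>0$ at such a point. So $h(u)\le h(0)(1-u/L)$, and we integrate over $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obj1}]
Here $X^d=2bd\ell$. Fix $b_1$ with $\kappa<b_1<\min\{b,2\}$, and take $Q$ from Lemma \ref{lem:barrier}. A small constant $\delta_0\in(0,d/4]$ will be chosen in the first case.

\medskip\noindent\textsc{Case I: $0<\delta\le\delta_0$.}
We bound the sum in \eqref{integrated} absolutely, splitting the integral that defines $\omega$ at $w=d/2$. For $w\le d/2$ and $v\ge0$ we have $\sinh wv\le wve^{dv/2}$, and Chebyshev's estimate gives
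\[
\sum_{n\le X}\frac{\Lambda(n)}{n^\theta}\Big(\frac Xn\Big)^{d/2}\log\frac Xn\ll X^d\ll\ell.
\]
By \eqref{int2}, this range contributes $O((\delta_0+1/L)\ell E/L)$, with an implied constant independent of $\delta_0$. For $w>d/2$ the integrand is $O(e^{-wu})$, so this range contributes $O(X^{d/2})$. That is $o(\ell E/L)$, because $E\ge q\ge X^{-d/4}$. We can therefore fix $\delta_0$ so small that, for large $t$,
\[
\log\frac1{|\zeta(s)|}\le\frac{b+b_1}2\cdot\frac{\ell E}L.
\]
On the other hand, $p^{-\sigma}\ge qp^{-\theta}$ for $p\le X$. By concavity and the prime number theorem,
\[
\sum_{p\le X}\log(1+p^{-\sigma})\ge q\sum_{p\le X}\log(1+p^{-\theta})=(1+o(1))\frac{qX^d}{dL}=(2b+o(1))\frac{\ell q}L.
\]
As $q\le E$, the right side of \eqref{main} is at least $(b-o(1))\ell E/L$. This settles Case I.

\medskip\noindent\textsc{Case II: $\delta\ge\delta_0$.}
For later use we allow $\sigma\le2$. For $n\le X$, define
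\[
a_n=\frac{\Lambda(n)}{n^\theta}\int_\delta^2n^{-w}\Big(1-\Psi_w\Big(\log\frac Xn\Big)\Big)dw.
\]
Integrate Proposition \ref{prop:interior} over $\delta\le w\le2$, and use the Dirichlet series for $\log\zeta(\theta+2+it)$. This gives
\begin{equation}\label{approx}
\bigg|\log\zeta(s)-\sum_{2\le n\le X}\Big(\frac{\Lambda(n)}{n^\sigma\log n}-a_n\Big)n^{-it}\bigg|\le\ell\int_\delta^2\Big(\frac{b_1(d+w)}d+o(1)\Big)\frac{dw}{X^w}+O\Big(\frac1X\Big).
\end{equation}

Clearly $0\le a_p\le p^{-\sigma}$. Markov's inequality gives $1-\Psi_w(v)\le\phi_w(-\delta_0)e^{-\delta_0v}\le8e^{-\delta_0v}$, and so $a_n\le8X^{-\delta_0}n^{-1/2}$. Consequently
\begin{equation}\label{powers}
\sum_{\substack{p^k\le X\\k\ge2}}a_{p^k}+\sum_{p\le X}\frac{a_p}{p^\sigma}+\sum_{\substack{p\le X\\p^k>X}}\frac1{p^{k\sigma}}\ll X^{-\delta_0}\sum_{p\le X}\frac1p\ll X^{-\delta_0/2}.
\end{equation}
Up to this error, the real part of the sum in \eqref{approx} is the negative of
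\[
\sum_{p\le X}\big(\log|1-p^{-s}|+a_p\cos(t\log p)\big).
\]
Put $r=p^{-\sigma}$ and $u=-\cos(t\log p)$, so that the summand is $\frac12\log(1+r^2+2ru)-a_pu$. On $[-1,1]$, its derivative in $u$ is at least
\[
r(1+r)^{-2}-a_p\ge a_p\big((1+r)^{-2}-1\big)\ge-2ra_p .
\]
Comparison with $u=1$ shows that
\begin{equation}\label{local}
\log|1-p^{-s}|+a_p\cos(t\log p)\le\log(1+p^{-\sigma})-a_p+4a_pp^{-\sigma}.
\end{equation}

We now bound $\sum a_p$ from below. We have
\[
\int_0^\infty e^{(w-d)v}(1-\Psi_w(v))\,dv=\frac{1-\phi_w(d-w)}{d-w}=\frac{2d+w}{2d^2},
\]
with the middle expression interpreted by continuity at $w=d$. The integral converges uniformly for $\delta_0\le w\le2$, since each of the three rates exceeds $w-d$ by at least $d$. Apply the prime number theorem on $X/K<p\le X$ for a large fixed $K$, discard the other primes, and let $K\to\infty$. Since $X^d=2bd\ell$, we obtain
\begin{equation}\label{deficit}
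\sum_{p\le X}a_p\ge\ell\int_\delta^2\Big(\frac{b(2d+w)}d-o(1)\Big)\frac{dw}{X^w}.
\end{equation}

Now $b(2d+w)-b_1(d+w)\ge(2b-b_1)d$ and $\int_\delta^2X^{-w}dw\sim q/L$. Combining \eqref{approx}--\eqref{deficit} gives, uniformly for $\theta+\delta_0\le\sigma\le2$,
\begin{equation}\label{caseII}
\log\frac1{|\zeta(s)|}\le\sum_{p\le X}\log(1+p^{-\sigma})-\big(2b-b_1-o(1)\big)\frac{\ell q}L+O(X^{-\delta_0/2}).
\end{equation}
If $\sigma\le1$, then $\ell q\gg1$, so the last term is $o(\ell q/L)$. Since $2b-b_1>b$ and $E-2q\ge-q$, \eqref{main} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $b>\kappa$ is arbitrary, it suffices to prove \eqref{cor1} up to an added $o(1)$, and \eqref{cor2} up to a factor $1+o(1)$.

Note that $b\ell q=X^{1-\sigma}/(2d)$. By \eqref{caseII}, for $\theta+\delta_0\le\sigma\le2$,
\[
\log\frac1{|\zeta(s)|}\le F(\sigma)+o\Big(\frac1L\Big),\qquad\text{where}\quad F(\sigma)=\sum_{p\le X}\log(1+p^{-\sigma})-\frac{X^{1-\sigma}}{2dL}.
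\]
For large $X$ the function $F$ decreases on $[1,2]$, because $\sum_{p\le X}\frac{\log p}{p^\sigma+1}\gg X^{1-\sigma}L$ there. On $[1-1/L,1]$ we have $F'\ll L$. Hence $F(\sigma)\le F(1)+o(1/L)$ for $1-o(L^{-2})\le\sigma\le2$. By the prime number theorem with the classical error term,
\[
e^{F(1)+o(1/L)}=\frac{6e^{\gamma_0}}{\pi^2}\Big(L-\frac1{2d}+o(1)\Big).
\]
As $dL=\log\ell+\log(2bd)$, and the range $\sigma>2$ is trivial, this proves \eqref{cor1}.

For fixed $\sigma<1$, take $\delta_0\le\sigma-\theta$. Since $0\le a_p\le p^{-\sigma}$, the triangle inequality in \eqref{approx}, together with \eqref{powers} and \eqref{deficit}, gives
\[
|\log\zeta(s)|\le\sum_{p\le X}p^{-\sigma}-\frac{X^{1-\sigma}}{2dL}+O(1)=\Big(\frac1\lambda-\frac12+o(1)\Big)\frac{X^{1-\sigma}}{dL}.
\]
This proves \eqref{cor2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Take $\theta=7/8$. For $s_1=\sigma_1+iy$ with $7/8<\sigma_1<1$, Hadamard's factorisation gives
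\[
\Re\frac{\zeta'}\zeta(s_1)\ge\frac12\log\pi-\frac12\Re\frac{\Gamma'}\Gamma\Big(\frac{s_1}2+1\Big).
\]
In the formula $\frac{\Gamma'}\Gamma(z)=\log z+\int_0^\infty(\frac1u-\frac1{1-e^{-u}})e^{-zu}du$, the bracket has modulus at most $1$. Hence $\Re\frac{\Gamma'}\Gamma(z)\le\log|z|+1/\Re z$. It follows that $Q(y)=\frac12\log(|y|+3)-0.55$ is a barrier, and $2Q(t)+1\le\ell$ for $t\ge\mathcal H$.

Let $L=8\log\ell$, so that $26.8<L\le\ell$. From \cite[Thm.~12 and (3.30)]{RS} we use
\[
\sum_{n\le u}\Lambda(n)\le1.04u\qquad\text{and}\qquad\prod_{p\le X}\Big(1-\frac1p\Big)^{-1}\le e^{\gamma_0}L\Big(1+\frac1{L^2}\Big)<14.27\log\ell.
\]
By partial summation,
\[
\sum_{n\le X}\frac{\Lambda(n)}{n^{7/8}}\Big(1-\frac{\log n}L\Big)\le1.04\Big(1+\int_0^Le^{u/8}\Big(1-\frac uL\Big)du\Big)\le\frac{1.04\cdot64\,\ell}L<2.5\ell.
\]
Lemma \ref{lem:int} now bounds $\log|\zeta(s)|^{-1}$ by $\sum_{2\le n\le X}\frac{\Lambda(n)}{n^\sigma\log n}+6\ell E/L$. This is \eqref{expl}.

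The right side of \eqref{expl} decreases in $\sigma$, and \eqref{expl2} is trivial for $\sigma>2$. So we may take $1-\sigma=1/(47\log\ell)$, in which case $X^{1-\sigma}=e^{8/47}<1.186$. By convexity, $n^{1-\sigma}\le1+0.186(\log n)/L$ for $n\le X$. The sum in \eqref{expl} is therefore at most
\[
\log(14.27\log\ell)+\frac{0.186}L\cdot1.04(L+1)<\log(14.27\log\ell)+0.21.
\]
Also $q<1.186/\ell<0.042$, $E\le q/(1-q)$, and $\log\ell>3.35$. So the last term in \eqref{expl} is less than $0.28$. Finally, $14.27e^{0.49}<24$.
\end{proof}

\section{Bounds for the Mertens function}\label{sec:M}

Following Maier and Montgomery \cite{MM} and Soundararajan \cite{Sound}, we sort the ordinates by the size of a sum over primes. Our gain has two sources. Lemma \ref{lem:barrier} lowers the cost of a bad ordinate, and the Hal\'asz--Montgomery inequality lowers the number of bad ordinates.

\subsection{Common framework}
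Fix $0<\alpha<1$, let $x$ be large, and put
\[
\mathcal L=\log x,\qquad\delta=\mathcal L^{\alpha-1},\qquad V_0=\lceil\mathcal L^\alpha\rceil.
\]
Let $\nu$ denote $\theta/d$ or, if $\theta\ge4/5$, either of $\theta/d$ and $(1-c_\theta)/d$.

\begin{lemma}\label{lem:large}
Let $T\le x^2$, let $V$ be an integer with $V_0\le V\le\log T$, and put $Z=V^{1/d}$. Let
\[
P(t)=\sum_{Z<p\le T^{1/V}}\frac{u_p}{p^{\theta+it}},\qquad\text{where}\quad u_p\ll\log\mathcal L.
\]
For fixed $\varepsilon>0$ and large $x$, the set of $t\in[T,2T]$ with $|P(t)|>V$ has measure at most $T\exp(-(\nu-\varepsilon)V\log V)$.
\end{lemma}

\begin{proof}
Since $\log V\asymp\log\mathcal L$, any fixed power of $\log\mathcal L$ is $V^{o(1)}$. If $(\sum_pv_pp^{-it})^k=\sum_nA_nn^{-it}$, then
\begin{equation}\label{multinomial}
\sum_n|A_n|^2\le k!\Big(\sum_p|v_p|^2\Big)^k.
\end{equation}
Consider a part of $P$ supported on $Z^j<p\le T^{1/k}$, where $j\in\{1,2\}$ and $k\in\{V,2V\}$. The sum of the squared moduli of its coefficients is $\ll Z^{j(1-2\theta)}(\log\mathcal L)^3$. Apply the mean value theorem \cite[Thm.~6.1]{Montgomery} to its $k$th power. By \eqref{multinomial}, its modulus exceeds $V/2$ on a subset of $[T,2T]$ of measure at most
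\begin{equation}\label{moment}
T\exp\Big(-\Big(1+\frac{j(2\theta-1)}d-o(1)\Big)k\log V\Big).
\end{equation}
Taking $j=1$ and $k=V$ proves the lemma with $\nu=\theta/d$.

Now let $\theta\ge4/5$ and $\nu=(1-c_\theta)/d$. The part of $P$ with $p>Z^2$ is handled by \eqref{moment} with $j=2$ and $k=V$, because $(3\theta-1)/d>\nu$. If $T\ge Z^{4V}$, the remaining part is handled by \eqref{moment} with $j=1$ and $k=2V$, because $2\theta/d>\nu$. We may therefore assume that
\begin{equation}\label{short}
\log T\ll V\log V.
\end{equation}
Split the remaining part into $O(\log\mathcal L)$ dyadic blocks. It suffices to treat one block $P_Y$, supported on $Y<p\le2Y$ with $Z\le Y\le\min\{Z^2,T^{1/V}\}$, and to bound the measure of the set on which $|P_Y(t)|\gg V/\log\mathcal L$. Let $t_1,\dots,t_J$ be a maximal $1$-spaced subset of this set. The measure is at most $2J$.

Write $V=Y^r$, so that $d/2\le r\le d$, and put $m=13/84$. Mellin inversion and Bourgain's bound give
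\[
\sum_ne^{-n/N}n^{i\tau}\ll Ne^{-|\tau|}+N^{1/2}T^{m+\varepsilon}\qquad(|\tau|\le T).
\]
Hence the Hal\'asz--Montgomery inequality \cite[Lem.~1.5 and Ch.~8]{Montgomery} takes the form
\begin{equation}\label{HM}
\sum_{j\le J}\Big|\sum_{n\le N}A_nn^{-it_j}\Big|^2\ll\big(N+JN^{1/2}T^{m+\varepsilon}\big)\sum_{n\le N}|A_n|^2.
\end{equation}
We apply this to $P_Y^k$ with $N=(2Y)^k$, where $k$ is the least integer for which
\[
N^{2\theta-3/2+r}\ge T^{m+2\varepsilon}.
\]
By \eqref{short} we have $k\ll V$, so \eqref{multinomial} gives $\sum|A_n|^2\le N^{r+1-2\theta+o(1)}$. Each term on the left of \eqref{HM} is at least $N^{2r-o(1)}$. Thus
\[
JN^{2\theta-1+r-o(1)}\ll N+JN^{1/2}T^{m+\varepsilon},
\]
and the last term is negligible by the choice of $k$. Since $2Y=T^{o(1)}$, we conclude that
\[
J\le T^{f(r)+O(\varepsilon)},\qquad\text{where}\quad f(r)=m\Big(\frac1{4\theta-3+2r}-1\Big).
\]
The function $f$ is convex on $[0,d]$, with $f(0)\le4m<1$ and $f(d)=c_\theta$. So $1-f(r)\ge\nu r$. Moreover $r\log T\ge rV\log Y=V\log V$. Using \eqref{short} once more, we obtain
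\[
J\le T\exp\big(-(\nu-O(\varepsilon))V\log V\big),
\]
which suffices since $\varepsilon$ is arbitrary.
\end{proof}

\begin{proposition}\label{prop:mean}
Suppose that $\alpha>\kappa/(\kappa+\nu)$. For $24\le T\le x^2$,
\[
\int_T^{2T}\frac{dt}{|\zeta(\theta+\delta+it)|}\le T\exp\big(O(\mathcal L^\alpha\log\mathcal L)\big).
\]
\end{proposition}

\begin{proof}
Choose $\kappa<b_1<b\le2$ and $\varepsilon>0$ such that
\begin{equation}\label{choice}
b(1-\alpha)<(\nu-\varepsilon)\alpha.
\end{equation}
We use Lemma \ref{lem:int} with the barrier given by $b_1$. For any $L\ge1$,
\[
E\le\log\Big(1+\frac1{\delta L}\Big)\le(1-\alpha)\log\mathcal L+1,
\]
and \eqref{omega} gives $\Lambda(n)\omega(\log n)\le1+2E\ll\log\mathcal L$. If $\log T<V_0$, the choice $L=1$ proves the proposition at once.

Otherwise, for each integer $V$ with $V_0\le V\le\log T$, take $L=(\log T)/V$ and $Z=V^{1/d}$. In \eqref{integrated}, the proper prime powers contribute $O((\log\mathcal L)^2)$. The primes $p\le Z$ contribute $O(Z^d\log\mathcal L/\log Z)=O(V)$. Therefore, for $T\le t\le2T$,
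\begin{equation}\label{pointwise}
\log\frac1{|\zeta(\theta+\delta+it)|}\le b(1-\alpha)V\log\mathcal L+O(V)+|P_V(t)|,
\end{equation}
where $P_V$ is a sum of the kind in Lemma \ref{lem:large}.

Let $V(t)$ be the least integer $V\ge V_0$ with $|P_V(t)|\le V$. It exists, because $P_V$ is an empty sum when $V=\lfloor\log T\rfloor$. By \eqref{pointwise}, the $t$ with $V(t)=V_0$ make an acceptable contribution. If $V(t)=V+1>V_0$, then $|P_V(t)|>V$. By Lemma \ref{lem:large}, and \eqref{pointwise} applied with $V+1$, all such $t$ contribute at most
\[
T\sum_{V\ge V_0}\exp\big(b(1-\alpha)V\log\mathcal L+O(V)-(\nu-\varepsilon)V\log V\big).
\]
Since $\log V\ge\alpha\log\mathcal L$, this is $O(T)$ by \eqref{choice}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:obj2}}
Let $\kappa/(\kappa+\nu)<\alpha<1$ and $U=x^2$. The truncated Perron formula gives
\[
M(x)=\frac1{2\pi i}\int_{1+1/\mathcal L-iU}^{1+1/\mathcal L+iU}\frac{x^s}{s\zeta(s)}\,ds+O(1).
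\]
Move the segment to $\sigma=\theta+\delta$; no pole is crossed. On the horizontal segments, apply Theorem \ref{thm:obj1} and \eqref{cor1} with $b=5/4$. There $\log X\sim(\log\mathcal L)/d$ and $\log\frac1{1-q}\le\log\mathcal L$, so
\[
|\zeta(s)|^{-1}\le U^{bd+o(1)}\le U^{5/8+o(1)}.
\]
These segments contribute $O(x^{1/3})$.

On the vertical segment, $1/\zeta(s)\ll\delta^{-O(1)}\le\mathcal L^{O(1)}$ for $|t|\le24$. The rest is covered by $O(\mathcal L)$ dyadic intervals and their reflections, to which Proposition \ref{prop:mean} applies. As $x^\delta=\exp(\mathcal L^\alpha)$, we obtain
\[
M(x)\ll x^\theta\exp\big(O(\mathcal L^\alpha\log\mathcal L)\big).
\]
The condition on $\alpha$ is open, so \eqref{Mbound} holds for every $\alpha>\kappa/(\kappa+\nu)$. For $\nu=\theta/d$ this threshold is $\kappa d/(\kappa d+\theta)$. For $\nu=(1-c_\theta)/d$ it is $\kappa d/(\kappa d+1-c_\theta)$, which is at most $c_\theta$ by \eqref{kappa}.\qed

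\subsection{Proof of Proposition \ref{prop:converse}}
Let $\varrho=\theta+i\gamma$ be a zero of multiplicity $m_\varrho$. Fix a small $\varepsilon>0$, and put $\eta=(\log\gamma)^{-(1-\varepsilon)(1-\alpha)/\alpha}$. From $1/\zeta(s)=s\int_1^\infty M(x)x^{-s-1}dx$ and \eqref{Mbound},
\[
\frac1{|\zeta(\varrho+\eta)|}\ll\gamma\int_0^\infty e^{u^\alpha-\eta u}\,du\le\frac{2\gamma}\eta\exp\Big(\Big(\frac2\eta\Big)^{\alpha/(1-\alpha)}\Big)=\gamma^{1+o(1)}.
\]
All slopes of $\mu_\zeta$ are at least $-1$, so $\mu_\zeta(\theta-\varepsilon)\le\varepsilon$. Hence $\zeta(s)\ll\gamma^{2\varepsilon}$ on the circle $|s-\varrho|=\varepsilon$, and Schwarz's lemma gives $\zeta(\varrho+\eta)\ll(\eta/\varepsilon)^{m_\varrho}\gamma^{2\varepsilon}$. Comparing the two estimates, we find
\[
m_\varrho\log(\varepsilon/\eta)\le(1+2\varepsilon+o(1))\log\gamma.
\]
The result follows on letting $\varepsilon\to0$.\qed

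\end{document}
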